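# Roundtrip covers by quicksort: a short proof for directed girth and roundtrip spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachocki, Roditty, Sidford, Tov and Vassilevska Williams showed how to compute roundtrip covers, a girth approximation and roundtrip spanners of a weighted digraph, all with stretch $O(k\log n)$, in time $\tilde O(mn^{1/k})$. We give a short, self-contained proof. The algorithm picks a random vertex and a random radius, splits the graph by the out-ball and the in-ball, and recurses. It never looks at the size of a ball. The analysis rests on the fact that $d(p,q)<d(q,p)$ and $d(q,p)<d(p,q)$ cannot both hold.

## 1. The theorem

Let $G=(V,E)$ be a digraph with $n\ge2$ vertices, $m$ edges, nonnegative edge lengths $\ell$, and no isolated vertices. The *girth* $g$ is the length of a shortest cycle. The *roundtrip distance* is
$$\rho_G(u,v)=d_G(u,v)+d_G(v,u).$$

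A *ball* with centre $p$ and radius $D$ is a set
$$K=\{v\in S:\rho_{G[S]}(p,v)\le D\},\qquad\text{where } p\in S\subseteq V.$$
Thus balls are taken in induced subgraphs, as in the construction of [1]. Every closed walk in $G[S]$ through $p$ of length at most $D$ lies inside $K$. Hence the shortest-path out-tree and in-tree of $p$ in $G[K]$ join any two vertices of $K$ by a roundtrip of length at most $2D$. We call them the *trees of $K$*.

**Theorem.** For every $k\ge1$, each of the following can be computed with high probability.

**(a) Cover.** Given $R\ge0$, a family of $O(n^{1/k}\log n)$ partitions of $V$ into balls of radius $O(k\log n)\cdot R$, such that any $u,v$ with $\rho_G(u,v)\le R$ share a ball. The time is $O(mn^{1/k}\log^3n)$.

**(b) Girth.** A number $\bar g$ with $g\le\bar g\le O(k\log n)\cdot g$. The time is $O(mn^{1/k}\log^4n)$.

**(c) Spanner.** A subgraph $H$ with $O(n^{1+1/k}\log^2n)$ edges such that $\rho_H(u,v)\le O(k\log n)\cdot\rho_G(u,v)$ for all $u,v$. The time is $O(mn^{1/k}\log^4n)$.

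These are Theorems 4.2, 1.1 and 1.2 of [1], each with one logarithm fewer in the running time. (For the spanner, the $\log^4 n$ bound is also stated in [1, Theorem 5.2].) We do not treat the additive, parallel or lower-bound results of [1].

Logarithms are to base 2. "With high probability" means that the failure probability can be made smaller than any fixed inverse power of $n$. Arithmetic on lengths, including rounding to a power of two, takes unit time, as does drawing a uniform or geometric random variable. The only graph algorithms we use without proof are Dijkstra's algorithm and linear-time strong components.

### Previous work

Roundtrip covers were introduced by Roditty, Thorup and Zwick [2]. The fast construction in [1] estimates the sizes of all in-balls and out-balls by sampling. Depending on the result, it either removes a large roundtrip ball or runs exponential-shift clustering from the vertices with small balls.

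The simplest earlier proof I know is by Chechik, Liu, Rotem and Sidford [3]. They grow an in-ball and an out-ball together until one satisfies a cutting condition or both are large, and they recurse on overlapping pieces. Their stretch is better than ours: $O(k\log\log n)$ deterministically, and $O(k\log k)$ with additional sampling, in time $\tilde O(m^{1+1/k})$. To my knowledge these remain the best bounds for general $k$ at this running time; see [4] for a recent account. Settling for stretch $O(k\log n)$ simplifies their cutting condition. It still leaves the interleaved searches, the two cases, and the recurrence that controls the overlap. For removing the dependence on the edge lengths, they refer to [1].

Work on directed low-diameter and padded decompositions [5–8] gives closely related statements. It too distinguishes small balls from large ones.

### What is new

These constructions all make progress by forcing subproblems to shrink, so they must measure balls and treat large ones separately. We show that this is unnecessary. Our algorithm has no size estimates, cutting condition, case distinction or overlapping subproblems. Its analysis consists of two short lemmas, the first of which controls both the running time and the number of chances to break a cycle.

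The ingredients come from the following sources.

- The recursion is the quicksort-like algorithm for strong components of Fleischer, Hendrickson and Pınar [9], with the searches cut off at a random radius.
- Geometric radii go back to Linial and Saks [10]. Using memorylessness to keep a short cycle intact, and then repeating, is the strategy of [1].
- Lemma 1 adapts an antisymmetry argument of Fineman [11], who used this recursion, also with distance-limited searches, to construct shortcuts. A related counting argument appears in the sampling step of [3].
- Section 5 uses the contraction idea of [1, §5.1] and divide and conquer in the style of Tarjan [12]. An induction replaces the separate $L_\infty$-spanner of [1], and no component tree or ancestor queries are needed.

The observation that joins these ideas is that the antisymmetry argument works *when every vertex has its own arbitrary radius*. We can therefore use the randomness of the pivots and that of the radii separately.

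## 2. The algorithm

Fix $R\ge0$ and $0<\varepsilon\le1/6$. Give each vertex $q$ the radius $r_q=RX_q$, where the $X_q$ are independent and
$$\Pr[X_q=j]=\varepsilon(1-\varepsilon)^j\qquad(j=0,1,2,\dots).$$
Then call Split$(V)$. A call on the empty set does nothing.

> **Split$(S)$**
>
> 1. Choose a *pivot* $p\in S$ uniformly at random.
> 2. With $d$ denoting distance in $G[S]$, let
> $$\mathrm{Out}=\{v\in S:d(p,v)\le r_p\},\qquad \mathrm{In}=\{v\in S:d(v,p)\le r_p\},$$
> $$K=\{v\in S:d(p,v)+d(v,p)\le 2r_p\}.$$
> 3. Output the ball $K$. Recurse on $\mathrm{Out}\setminus K$, on $\mathrm{In}\setminus K$, and on $S\setminus(\mathrm{Out}\cup\mathrm{In})$.

Since
$$p\in\mathrm{Out}\cap\mathrm{In}\subseteq K\subseteq\mathrm{Out}\cup\mathrm{In},$$
the four sets in step 3 partition $S$. So the output is a partition of $V$ into balls, and no vertex is a pivot twice. We say that a call *touches* the vertices of $\mathrm{Out}\cup\mathrm{In}$.

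## 3. Two lemmas

Let $t$ be a positive integer. The first lemma uses only the randomness of the pivots.

**Lemma 1.** A given vertex $u$ is touched more than $2t$ times with probability at most $2n2^{-t}$.

*Proof.* Fix all the radii, and follow the calls whose set $S$ contains $u$. Let
$$A=\{q\in S:d_{G[S]}(q,u)\le r_q\},$$
and put $A=\emptyset$ once $u$ has been output. As $S$ shrinks, distances can only grow, so $A$ never gains an element. A call has $u\in\mathrm{Out}$ exactly when $p\in A$.

Condition on the past and on $p\in A$, so that $p$ is uniform in $A$. Either $u$ is output, or its next set is $\mathrm{Out}\setminus K$. Every $q\in\mathrm{Out}\setminus K$ satisfies
$$d(p,q)\le r_p<d(q,p).$$
At most half of the pairs $(p,q)\in A\times A$ have $d(p,q)<d(q,p)$. So the new set $A$ has expected size at most $|A|/2$.

Let $a_j$ be the size of $A$ just after the $j$-th call with $u\in\mathrm{Out}$, or $0$ if there is no such call. By the above, $\mathbb E[a_j]\le n2^{-j}$. A $(t+1)$-st such call requires $a_t\ge1$, which has probability at most $n2^{-t}$. Reversing all edges gives the same bound for $\mathrm{In}$. ∎

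In the second lemma we reveal each radius only when its vertex becomes the pivot.

**Lemma 2.** A given closed walk $C$ of length at most $R$ lies inside one output ball with probability at least
$$(1-3\varepsilon)^{2t}-2n2^{-t}.$$

*Proof.* Consider a call with $C\subseteq S$. Say that it *breaks* $C$ if $C$ meets more than one of the four sets in step 3. Condition on the past and on $p$; the variable $X_p$ has not yet been used.

Each of $\mathrm{Out}$, $\mathrm{In}$ and $K$ has the form $\{v:f(v)\le RX_p\}$, where $f$ is $d(p,\cdot)$, $d(\cdot,p)$ or their average. By the triangle inequality, $f(y)\le f(x)+R$ for all $x,y\in C$. So if the set meets $C$ when $X_p=j$, it contains $C$ when $X_p>j$. Hence at most three values of $X_p$ break $C$, one for each $f$.

To break $C$, the call must touch a vertex of $C$. This event, if possible at all, has the form $X_p\ge j_0$. Conditioned on it, each value of $X_p$ has probability at most $\varepsilon$. So, whatever happened before, a call that touches the unbroken walk breaks it with probability at most $3\varepsilon$. Therefore, with probability at least $(1-3\varepsilon)^{2t}$, none of the first $2t$ calls that touch $C$ breaks it. (There may be fewer than $2t$ such calls.)

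Fix $u\in C$. A call that touches $C$ without breaking it touches all of $C$. So if $C$ is broken after $2t$ such calls, then $u$ has been touched $2t$ times, and it is touched again when it is output. By Lemma 1 this has probability at most $2n2^{-t}$. Finally, a walk that is never broken lies inside an output ball. ∎

## 4. Covers and girth

**Proof of (a).** For a large constant $c\ge4$, set
$$t=\lceil c\log n\rceil,\qquad \varepsilon=\frac{\log n}{12kt},\qquad N=\lceil2tn^{1/k}\rceil,\qquad \gamma=\frac{2t}{\varepsilon}=O(k\log n).$$
Run the algorithm $N$ times independently. Since $1-x\ge4^{-x}$ for $0\le x\le 1/2$, the probability in Lemma 2 is at least
$$2^{-12\varepsilon t}-2n^{-3}=n^{-1/k}-2n^{-3}\ge\tfrac12n^{-1/k}.$$
There are three ways to fail.

- A given pair with $\rho_G(u,v)\le R$ shares no ball in any run. This has probability at most $(1-\frac12n^{-1/k})^N\le e^{-t}$.
- In a given run, a given $X_q$ exceeds $t/\varepsilon$. This has probability at most $(1-\varepsilon)^{t/\varepsilon}\le e^{-t}$.
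- In a given run, a given vertex is touched more than $2t$ times. This has probability at most $2n2^{-t}$.

The total failure probability is at most $4Nn^22^{-t}=O(n^{3-c}\log n)$. If there is no failure, the $N$ partitions form the required cover, with radii at most $\gamma R$.

For the running time, label each vertex by its current set, and store each set in an array with deletion by swapping. Two Dijkstra searches stopped at radius $r_p$ find $\mathrm{Out}$ and $\mathrm{In}$. Two more inside $G[\mathrm{Out}\cup\mathrm{In}]$ find $K$ and its trees, because the closed walks that define $K$ lie inside $K$. Untouched vertices keep their label and stay in their array.

A call thus costs $O(\deg_G(v)\log n)$ for each touched vertex $v$. The total is $O(Ntm\log n)=O(mn^{1/k}\log^3n)$, and we abort if this budget is exceeded. ∎

This proof allows loops and parallel edges, and it uses $n$ only as an upper bound on the number of vertices. We may therefore apply it to smaller graphs with the same $N$, $\gamma$ and failure probability.

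**Proof of (b).** If $G$ is acyclic, return $\infty$. Otherwise, binary search over the sorted edge lengths finds the least $\lambda$ such that the edges of length at most $\lambda$ contain a cycle. This takes $O(m\log n)$ time, and $\lambda\le g\le n\lambda$.

Apply (a) with $R=2^i\lambda$ for $i=0,\dots,\lceil\log n\rceil$. Let $\bar g$ be the minimum of the lengths of all loops and of all values $\rho_{G[K]}(p,v)$, where $K$ is an output ball with centre $p$ and $v\in K\setminus\{p\}$.

Each candidate is the length of a nonempty closed walk, so $\bar g\ge g$. If a loop is a shortest cycle, then $\bar g=g$. Otherwise, one of our values $R$ lies in $[g,2g]$, and for it two vertices of a shortest cycle share a ball. At least one of them is not the centre, so $\bar g\le\gamma R\le2\gamma g$. ∎

## 5. Spanners

For polynomially bounded integer lengths, (c) is immediate: take the trees of all balls in the covers for the $O(\log n)$ relevant values $R=0,1,2,4,\dots$. For arbitrary lengths, we arrange that each edge takes part in only $O(\log n)$ covers.

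### Construction

Let $b(e)$ be the least $\lambda$ such that $e$ lies on a cycle whose edges all have length at most $\lambda$, or $\infty$ if $e$ lies on no cycle. The edges with $b(e)\le\lambda$ are found by discarding all edges longer than $\lambda$ and keeping the remaining edges that lie inside strong components. The edges with $b(e)<\lambda$ are found in the same way.

Put $M=8n^2$. For $0\le R\le R'$, form $G_{R,R'}$ from $G$ by

- deleting the edges with $b(e)>R'$,
- contracting the edges with $b(e)<R/M$, and
- dropping isolated vertices.

Other edges are kept even if they become loops or parallel edges. Write $G_R=G_{R,R}$. Each contracted piece is strongly connected, so every simple path or cycle of $G_{R,R'}$ *lifts* to a simple path or cycle of $G$ by inserting contracted edges.

The *scales* are $0$ and the powers of two that lie in $[\ell(e),4n\ell(e)]$ for some edge $e$. There are $O(m\log n)$ of them. By definition:

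$(*)$ An edge $e$ belongs to $G_{R,R'}$ exactly when $[R,R']$ meets its *window* $[b(e),Mb(e)]$. A window contains $O(\log n)$ scales.

For each scale $R$ with $G_R$ nonempty, apply (a) to $G_R$ with parameter $R$. Let $H$ consist of the edges of $G$ that appear in the trees of the resulting balls. With high probability all these covers succeed, and we assume that they do.

### Stretch

We prove $\rho_H(u,v)\le8\gamma\rho$ by induction over the finitely many finite values of $\rho=\rho_G(u,v)$.

A shortest roundtrip consists of two simple paths, so if $\rho>0$ its longest edge $e$ has $\ell(e)\le\rho\le2n\ell(e)$. Hence there is a scale $R$ with $\rho\le R\le2\rho$. This also holds for $\rho=0$.

Every edge of this roundtrip has $b\le\rho\le R$, so none is deleted in forming $G_R$. The images of $u$ and $v$ therefore coincide or share a ball. In either case they are joined in both directions by simple, possibly empty, paths of $H$-edges with total length at most $2\gamma R$. Lift these to simple paths from $u$ to $v$ and back. This inserts fewer than $2n$ contracted edges.

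If $\rho=0$, nothing was contracted and we are done. Otherwise, each contracted edge $(x,y)$ lies on a cycle of length less than $nR/M\le\rho/(4n)$. By induction, $d_H(x,y)\le2\gamma\rho/n$. Replacing the inserted edges by paths in $H$ gives
$$\rho_H(u,v)\le2\gamma R+2n\cdot\frac{2\gamma\rho}{n}\le8\gamma\rho.$$

### Size

Ignore directions, and let $F$ be a minimum spanning forest of $G$ for the weights $b$. By Kruskal's rule, the edges of $F$ below any threshold have the same connected components as all edges below that threshold. So $F\cap E(G_R)$ is a maximal forest of $G_R$.

Each of the $N$ partitions at scale $R$ contributes two forests of $G_R$, one of out-trees and one of in-trees. By $(*)$,
$$|E(H)|\le2N\sum_R|F\cap E(G_R)|=O(Nn\log n)=O(n^{1+1/k}\log^2n).$$

### Time

By $(*)$, the graphs $G_R$ have $O(m\log n)$ edges in total. So the covers take $O(mn^{1/k}\log^4n)$ time. It remains to build these graphs.

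An edge $e$ of $G_{R,R'}$ has the same value $b(e)$ in $G_{R,R'}$ as in $G$. It does not increase, because every edge on an optimal cycle for $e$ has $b\le b(e)\le R'$ and so is not deleted. It does not decrease, because lifting a cycle through $e$ inserts only edges shorter than $R/M\le b(e)$. Consequently, for $[Q,Q']\subseteq[R,R']$, we obtain $G_{Q,Q'}$ from $G_{R,R'}$ in linear time by two strong-component computations.

Sort the scales, and build $G_{R,R'}$ for the first and last scale. Halve the list recursively, deriving the graph of each half from that of its parent. The leaves give the graphs $G_R$, and the depth is $O(\log n)$. The intervals at one depth are disjoint and have scales as endpoints, so each window meets $O(\log n)$ of them. By $(*)$, each depth costs $O(m\log n)$, for a total of $O(m\log^2n)$. This proves (c). ∎
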